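\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fab}{\overline{\mathfrak{a}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\ben}{ben}

\newtheorem{theo}{Theorem}
\newtheorem*{theon}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exem}{Example}
\newtheorem{rema}{Remark}

\title[Slopes of the lower $p$-series]{Slopes, periodicity and Hausdorff spectra for the lower $p$-series of $p$-adic analytic groups}
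\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic analytic groups, lower $p$-series, Hausdorff spectrum, Landau's function}
\subjclass[2020]{20E18, 22E20, 28A78, 11N56}

\begin{document}

\begin{abstract}
We determine, up to an absolute constant factor, the largest possible size of the Hausdorff spectrum of a $d$-dimensional $p$-adic analytic pro-$p$ group with respect to its lower $p$-series. It is $g(d)\,d^{3/4}(\log d)^{-1/4}$, where $g$ is Landau's function. This solves a problem of de las Heras, Klopsch and Thillaisundaram, whose upper bound was $2^d$. The proof rests on a classification of the slopes that can occur in the lower $p$-series of a lattice. We also prove that the lower $p$-series is eventually periodic, with a period that depends only on $p$ and $d$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Statement of the main theorem}

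Let $g(d)$ be the largest order of a permutation of $d$ letters.

\begin{theon}[Theorems \ref{theo:main}, \ref{theo:denominators} and \ref{theo:period}]
Let $p$ be a prime and let $d\geq 2$.
\begin{enumerate}
\item Let $h_p(d)$ be the largest cardinality of the Hausdorff spectrum, with respect to the lower $p$-series, of a $p$-adic analytic pro-$p$ group of dimension $d$. There are absolute constants $c_1,c_2>0$ such that
$$
c_1\,\frac{d^{3/4}}{(\log d)^{1/4}}\;g(d)\ \leq\ h_p(d)\ \leq\ c_2\,\frac{d^{3/4}}{(\log d)^{1/4}}\;g(d).
$$
In particular $\log h_p(d)\sim\sqrt{d\log d}$, uniformly in $p$.
\item Each slope of the lower $p$-series of such a group has multiplicity at least equal to its denominator.
\item There is an integer $m=m(p,d)\geq 1$ such that every such group $G$ satisfies
$$
|P_{n+m}(G):P_{n+m+1}(G)|=|P_n(G):P_{n+1}(G)|\quad\text{for all large }n.
$$
\end{enumerate}
\end{theon}

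The {\it lower $p$-series} of a finitely generated pro-$p$ group $G$ is given by $P_1(G)=G$ and $P_{n+1}(G)=\overline{P_n(G)^p\,[P_n(G),G]}$. When $G$ is infinite, it defines a metric on $G$. By Abercrombie and Barnea--Shalev (\cite{Ab}, \cite{BS}), the Hausdorff dimension of a closed subgroup $H$ is
$$
\hdim (H)=\liminf_{n\to\infty}\frac{\log|HP_n(G):P_n(G)|}{\log|G:P_n(G)|}.
$$
The {\it Hausdorff spectrum} $\hspec(G)$ is the set of these numbers. For $G$ analytic of dimension $d$, de las Heras, Klopsch and Thillaisundaram (\cite{HKT}) showed that the series descends at $d$ rational speeds, counted with multiplicity. They call these growth rates; we call them {\it slopes}.

They deduced that $h_p(d)\leq 2^d$, constructed groups for which $\log|\hspec(G)|/\sqrt{\dim G}$ tends to infinity, and posed the problem of improving the upper bound (\cite{HKT}, Theorem 1.5 and the paragraph after it). Point (1) solves this problem by giving the exact order of magnitude. We make no attempt to optimize $c_1$ and $c_2$.

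Point (2) is the reason why permutations appear: it forces the common denominator of the slopes to be at most $g(d)$. The factor $d^{3/4}(\log d)^{-1/4}$ comes from the primes whose square divides $g(d)$.

The results of \cite{HKT} locate $P_n(G)$ up to bounded index, so they do not determine the individual factors of the series. Point (3) shows that these factors eventually repeat. The dependence of $m$ on $p$ cannot be removed.

\subsection*{Description of the sections}

\subsubsection*{Section \ref{sec:slopes}}
We state the theorem of \cite{HKT} that produces the slopes of a lattice with a group action (Theorem \ref{theo:HKT}). We then explain the passage from groups to lattices. Hausdorff dimensions become normalized sums of slopes (Proposition \ref{prop:groups}).

\subsubsection*{Section \ref{sec:denominators}}
We prove point (2), and show that for lattices {\it it is the only constraint on a multiset of slopes in $(0,1]$} (Theorem \ref{theo:denominators}). The lattice is replaced by a valuation that the augmentation ideal shifts by at least the slope. This already gives the explicit bound $h_p(d)\leq d\,g(d)+1$.

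\subsubsection*{Section \ref{sec:period}}
We rescale the series by its slopes and obtain an eventually periodic sequence of lattices. To bound the period, we show that {\it this sequence is generated by the unit-root parts of short products of operators} (Proposition \ref{prop:generation}). This proves point (3). An example of dimension $11$ has least period $p-1$. The last two sections do not depend on this one.

\subsubsection*{Section \ref{sec:landau}}
We collect the facts about Landau's function that point (1) requires. An asymptotic formula for $\log g(d)$ is too coarse here, since we need $g(d)$ itself up to a bounded factor.

\subsubsection*{Section \ref{sec:spectra}}
We bound the number of subsums of a multiset of slopes subject to (2), and construct metabelian groups that attain the bound up to a constant. This proves point (1).

\vspace{.4cm}

For the series of the subgroups $G^{p^n}$, Barnea and Shalev proved that $\hdim(H)=\dim H/\dim G$, so that the spectrum has at most $d+1$ elements (\cite{BS}). Klopsch, Thillaisundaram and Zugadi-Reizabal discovered that the lower $p$-series behaves differently (\cite{KTZ}, Example 4.1). Our extremal groups are semidirect products of the same kind as theirs. For an irreducible action, periodicity without a uniform bound is a pigeonhole argument, found in Section 2 of \cite{HKT}; see also \cite{KLP} for just infinite groups.

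Several techniques are borrowed. The valuation of Section \ref{sec:denominators} is an extremal norm, as in the theory of the joint spectral radius (\cite{RS}, and \cite{Br} for ultrametric fields). The use of traces of short products in Section \ref{sec:period} is also familiar from that theory (\cite{Br}). Proposition \ref{prop:generation} is analogous to the expansion of the powers of a max-plus matrix along its critical cycles (\cite{SS}). Section \ref{sec:landau} follows the method of Nicolas (\cite{Ni}).

\section{The slopes of the lower $p$-series}\label{sec:slopes}

A lattice is a free $\Zp$-module of finite rank. A product of $\Zp$-modules of operators means the $\Zp$-span of the products of their elements, and a zeroth power is $\Zp$.

\subsection{Lattices}\label{sec:lattices}

Let $G$ be a finitely generated pro-$p$ group acting continuously on a lattice $L$ of rank $d\geq 1$, and put $V=L[1/p]$. Let $\fa\subset\End(L)$ be the $\Zp$-span of $p$ and of the operators $\gamma-1$, $\gamma\in G$. It is closed under multiplication. The lower $p$-series of $L$ is
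$$
L_n=\fa^nL,\qquad n\geq 0.
$$
These lattices are $G$-stable, and $pL_n\subset L_{n+1}\subset L_n$. The following is the only result of \cite{HKT} that our proofs use.

\begin{theo}[\cite{HKT}, Theorem 1.1]\label{theo:HKT}
There are a decomposition $L=F_1\oplus\dots\oplus F_r$ into non-zero lattices, rational numbers $0<\xi_1<\dots<\xi_r\leq 1$ and an integer $c\geq 0$ with the following properties. Each $F_1\oplus\dots\oplus F_i$ is $G$-stable, and for all $n$
$$
p^cL_n^*\subset L_n\subset p^{-c}L_n^*,\qquad\text{where }\ L_n^*=\bigoplus_{i=1}^r p^{\lfloor n\xi_i\rfloor}F_i.
$$
\end{theo}

We write $W_i=F_i[1/p]$ and $V_i=W_1\oplus\dots\oplus W_i$, with $V_0=0$.

\begin{defi}
The {\it slopes} of $L$ are the numbers $\xi_i$, with multiplicities $\dim W_i$. They form a multiset $\Xi(L)$ of cardinality $d$. The {\it degree} of a subspace $U\subset V$ is
$$
\deg U=\sum_{i=1}^r \xi_i\,\dim\big((U\cap V_i)/(U\cap V_{i-1})\big).
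$$
\end{defi}

The exponents of the elementary divisors of $L/L_n$, divided by $n$, converge to the slopes. Hence $\Xi(L)$ does not depend on any choice.

\begin{lemm}\label{lemm:index}
For every $\Zp$-submodule $A\subset L$ we have $\log_p|A:A\cap L_n|=n\deg A[1/p]+O(1)$.
\end{lemm}
\begin{proof}
We may replace $L_n$ by $L_n^*=\sum_i p^{\lfloor n\xi_i\rfloor}(L\cap V_i)$. Choose a basis $(y_k)$ of $V$ that contains a basis of $U=A[1/p]$ and a basis of each $V_i$. Put $\eta_k=\xi_i$, where $i$ is the least index with $y_k\in V_i$. Replace $A$ by the lattice spanned by the $y_k\in U$, and each $L\cap V_i$ by the lattice spanned by the $y_k\in V_i$. This changes the index by a bounded factor, and its logarithm becomes $\sum_{y_k\in U}\lfloor n\eta_k\rfloor$.
\end{proof}

\subsection{From groups to lattices}

We use the following facts from \cite{DDMS} (Section 4.3, in particular Corollary 4.15). The formula $x+y=\lim_k (x^{p^k}y^{p^k})^{1/p^k}$ turns a uniform pro-$p$ group $U$ into a lattice of rank $\dim U$, on which automorphisms act linearly. A closed uniform subgroup is a sublattice. The additive and multiplicative cosets of $U^{p^k}=p^kU$ coincide, and the two laws agree on $U/U^p$. In particular the two laws have the same Haar measure.

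Let $G$ be a $p$-adic analytic pro-$p$ group of dimension $d\geq1$, and write $P_n=P_n(G)$. There is $j$ such that $P_n$ is uniform for all $n\geq j$ (\cite{DDMS}, Proposition 3.9 and Theorem 4.5). Let $L$ be the lattice $(P_j,+)$, on which $G$ acts by conjugation. Then $V=L[1/p]$ is the Lie algebra $\mathfrak g$ of $G$. The next statement is in substance contained in \cite{HKT}.

\begin{prop}\label{prop:groups}
\leavevmode
\begin{enumerate}
\item For all $n\geq 0$ we have $P_{j+n}=L_n$ as sets, and $P_{j+n}/P_{j+n+1}\simeq L_n/L_{n+1}$.
\item If $H\subset G$ is a closed subgroup with Lie algebra $\mathfrak h$, then $\hdim(H)=\deg\mathfrak h/\deg\mathfrak g$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $P_{j+n}=L_n$. Then $P_{j+n}/P_{j+n}^p=L_n/pL_n$ as $G$-modules. By definition, $P_{j+n+1}$ is the preimage of the subgroup generated by the elements $\gamma x-x$. This preimage is $\fa L_n$, and (1) follows by induction.

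For (2), choose an open uniform subgroup $H_0$ of $H\cap P_j$. The index $|HP_{j+n}:P_{j+n}|$ differs by a bounded factor from $|H_0:H_0\cap P_{j+n}|$. The latter is the same for the two laws, because their Haar measures agree. By Lemma \ref{lemm:index}, its logarithm in base $p$ is $n\deg\mathfrak h+O(1)$. Apply this to $H$ and to $G$.
\end{proof}

We put $\Xi(G)=\Xi(L)$; by (1), it does not depend on $j$. For a finite multiset $\Xi$ of numbers, let $\Sigma(\Xi)$ be the {\it set} of the sums of its submultisets, including the empty one. Every degree is such a sum, so
\begin{equation}\label{eq:subsums}
|\hspec(G)|\leq|\Sigma(\Xi(G))|.
\end{equation}

\subsection{Semidirect products}

Our examples are computed with the following lemma.

\begin{lemm}\label{lemm:semidirect}
Let a finitely generated pro-$p$ group $H$ act on a lattice $L$. Then $P_{n+1}(L\rtimes H)=L_n\rtimes P_{n+1}(H)$ for all $n\geq 0$.
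\end{lemm}
\begin{proof}
The elements of $H$ that act through $1+\fa^n$, for $n\geq 1$, form a central series with elementary abelian factors. So $P_{n+1}(H)$ acts through $1+\fa^{n+1}$, and $[P_{n+1}(H),L]\subset L_{n+1}$. It follows that the groups $L_n\rtimes P_{n+1}(H)$ form a central series of $L\rtimes H$ with elementary abelian factors. They therefore contain the groups $P_{n+1}(L\rtimes H)$. The other inclusion is clear by induction.
\end{proof}

\section{The denominators of the slopes}\label{sec:denominators}

\subsection{Admissible multisets}

\begin{defi}
A non-empty finite multiset of rational numbers in $(0,1]$ is {\it admissible} if each of its elements $a/b$, written in lowest terms, occurs at least $b$ times.
\end{defi}

\begin{theo}\label{theo:denominators}
Fix $p$. A multiset is equal to $\Xi(L)$ for some pair $(G,L)$ as in Section \ref{sec:lattices} if and only if it is admissible. In particular, $\Xi(G)$ is admissible for every infinite $p$-adic analytic pro-$p$ group $G$.
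\end{theo}
\begin{proof}
{\it Necessity.} Let $\overline F_k$ be the image of $F_k$ in $V_k/V_{k-1}$. Since $\fa^n(L\cap V_k)\subset L_n\cap V_k$, Theorem \ref{theo:HKT} gives
\begin{equation}\label{eq:decay}
\fa^n\,\overline F_k\subset p^{\lfloor n\xi_k\rfloor-c}\,\overline F_k .
\end{equation}
Fix $i$, put $\xi=\xi_i$ and $W=V_i/V_{i-1}$, and let $b$ be the denominator of $\xi$. Suppose that $\dim W<b$. We show that $\fa^n$ then contracts $W$ faster than the slope allows.

Let $v_0(w)=\sup\{k\in\Z : w\in p^k\overline F_i\}$, and put
$$
v(w)=\inf\{\,v_0(uw)-n\xi\ :\ n\geq 0,\ u\in\fa^n\,\}.
$$
By \eqref{eq:decay} we have $v_0-c-1\leq v\leq v_0$. The function $v$ takes its values on $W\smallsetminus\{0\}$ in $\frac1b\Z$. For $z\in\Qp$ and $u\in\fa$ it satisfies
$$
v(w+w')\geq\min(v(w),v(w')),\qquad v(zw)=v_p(z)+v(w),\qquad v(uw)\geq v(w)+\xi .
$$
By the first two properties, non-zero vectors whose values are pairwise distinct modulo $\Z$ are linearly independent. Since $\dim W<b$, some class of $\frac1b\Z/\Z$ contains no value of $v$.

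Let $w\neq 0$ and $u_1,\dots,u_b\in\fa$. The number $\xi$ generates $\frac1b\Z/\Z$, so the equality $v(u_k\cdots u_1w)=v(w)+k\xi$ cannot hold for all $k=1,\dots,b$. Hence
$$
v(u_b\cdots u_1w)\geq v(w)+b\xi+\tfrac1b .
$$
Iterating, we see that \eqref{eq:decay} holds for $k=i$ with $\xi+1/b^2$ in place of $\xi$, after enlarging $c$. The slopes $\xi_k$ with $k>i$ exceed $\xi$. Thus there are $\eta>\xi$ and $c'$ such that, for all $k\geq i$ and all $n$, the elements of $\fa^n$ act on $\overline F_k$ by matrices of valuation at least $n\eta-c'$.

On $L/(L\cap V_{i-1})\simeq F_i\oplus\dots\oplus F_r$, the elements of $\fa$ are integral block triangular matrices. Each block of a product of $n$ of them is a sum of monomials. A monomial contains at most $r-1$ off-diagonal blocks, which separate at most $r$ runs of diagonal blocks. Its valuation is therefore at least $n\eta-O(1)$, and so is that of the sum. This contradicts the inclusion $p^{\lfloor n\xi\rfloor+c}F_i\subset L_n$ for large $n$.

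\smallskip
{\it Sufficiency.} By taking direct products, we reduce to one slope $a/b\leq 1$ with multiplicity $d\geq b$. In $L=\Zp^d$, choose a chain $L=L^0\supsetneq L^1\supsetneq\dots\supsetneq L^b=pL$, and extend it to all integer indices by $L^{k+b}=pL^k$. Put
$$
\mathfrak p=\{u\in\End(L) : uL^k\subset L^{k+a}\text{ for all }k\}.
$$
Then $G=1+\mathfrak p$ is an open pro-$p$ subgroup of $\GL(L)$, and $\fa=\mathfrak p$ because $p\in\mathfrak p$.

Choose a basis of $L$ such that each $L^k$ is spanned by multiples of the basis vectors. Given $k$, some such multiple $x$ lies in $L^k\smallsetminus L^{k+1}$. For any $y\in L^{k+a}$, the operator that sends $x$ to $y$ and kills the other basis vectors belongs to $\mathfrak p$. Hence $\fa L^k=L^{k+a}$ and $L_n=L^{na}$. The only slope is $a/b$.
\end{proof}

\subsection{A first bound for the spectrum}

\begin{coro}\label{coro:first}
Let $G$ be a $p$-adic analytic pro-$p$ group of dimension $d\geq 1$. The elements of $\hspec(G)$ have a common denominator that is at most $d\,g(d)$. In particular $|\hspec(G)|\leq d\,g(d)+1$, and only finitely many spectra occur in dimension $d$, even as $p$ varies.
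\end{coro}
\begin{proof}
The denominators of the distinct slopes have sum at most $d$. Their least common multiple $M$ is thus the order of a permutation of $d$ letters. By Proposition \ref{prop:groups}, the integer $M\deg\mathfrak g\leq d\,g(d)$ is a common denominator.
\end{proof}

\section{Periodicity of the lower $p$-series}\label{sec:period}

We keep the notation of Section \ref{sec:lattices} and put $D=d!$. By Theorem \ref{theo:denominators}, the numbers $D\xi_i$ are integers.

\subsection{The rescaled series}

Let $t\in\GL(V)$ act on $W_i$ by $p^{D\xi_i}$, and put
$$
\La_k=t^{-k}L_{Dk}.
$$
Theorem \ref{theo:HKT} gives $p^cL\subset\La_k\subset p^{-c}L$.

If an operator $u$ preserves the flag $(V_i)$, let $\overline u$ be its block diagonal part with respect to $V=\bigoplus W_i$. The map $u\mapsto\overline u$ is multiplicative, and $\overline u$ commutes with $t$. Let $\fab$ be the image of $\fa$, and put
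$$
\fb=t^{-1}\,\fab^{\,D}.
$$

\begin{prop}\label{prop:rescale}
For $k\geq 2c+D$ and $0\leq s\leq D$ we have
$$
t^{-k}L_{Dk+s}=\fab^{\,s}\La_k .
$$
In particular $\fab\La_k\subset\La_k$ and $\La_{k+1}=\fb\La_k$ for these $k$, and the sequence $(\La_k)$ is eventually periodic.
\end{prop}
\begin{proof}
The left side is $(t^{-k}\fa^st^k)\La_k$. Conjugation by $t^{-k}$ multiplies the block $W_j\to W_i$, for $i<j$, by $p^{kD(\xi_j-\xi_i)}$. So $t^{-k}ut^k-\overline u\in p^k\End(L)$ for $u\in\fa^s$. The two sides therefore agree modulo
$$
p^k\End(L)\La_k\subset p^{k-2c}\La_k\subset p^s\La_k .
$$
Both contain $p^s\La_k$, since $p\in\fa$, so they are equal. Finally, the $\La_k$ lie in a finite set, and for large $k$ each one determines the next.
\end{proof}

\subsection{A uniform bound for the period}

The period found in this way depends on $c$, over which we have no control. To bound it, we discard the initial terms of $(\La_k)$ and extend the periodic part to all $k\in\Z$. We keep the notation $\La_k$ and let $\omega$ be a period. The relations $\fab\La_k\subset\La_k$ and $\La_{k+1}=\fb\La_k$ now hold for all $k\in\Z$.

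Let $l\geq1$ and $x\in\fb^l$. Then $x\La_k\subset\La_{k+l}$, so $x^\omega$ preserves every $\La_k$ and the powers of $x$ are bounded. Consequently
$$
e_x=\lim_{s\to\infty}x^{s!}
$$
exists. It is a block diagonal idempotent that commutes with $x$ and preserves every $\La_k$. The eigenvalues of $x$ on $e_xV$ are units.

\begin{lemm}\label{lemm:unitroot}
There is an integer $E\geq 1$, depending only on $p$ and $d$, such that $e_x\La_{k+lE}=e_x\La_k$ whenever $k\in\Z$, $1\leq l\leq d^2$ and $x\in\fb^l$.
\end{lemm}
\begin{proof}
We have inclusions $x\,e_x\La_k\subset e_x\La_{k+l}$ of lattices in $e_xV$. The operator $x$ preserves volumes on $e_xV$, and the sequence is periodic. So all these inclusions are equalities, and it suffices to find $E$ with $x^Ee_x\La_k=e_x\La_k$. Put $A=e_x\La_k$.

The operator $y=t^lx$ lies in $\fab^{\,Dl}$ and commutes with $e_x$, so it preserves $A$. Its eigenvalues on $e_xW_i$ have valuation $Dl\xi_i$. Let $f_i\in\Zp[X]$ be its characteristic polynomial on $e_xW_i$. The numbers $Dl\xi_i$ are distinct and at most $Dl$. Hence the resultant of $f_i$ and $\prod_{j\neq i}f_j$ has valuation at most $d^2Dl$. The projector $\mathrm{pr}_i$ of $e_xV$ onto $e_xW_i$ therefore lies in $p^{-d^2Dl}\,\Zp[y]$. On $e_xV$ we have $x=\sum_ip^{-Dl\xi_i}\,y\,\mathrm{pr}_i$, whence
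$$
xA\subset p^{-C}A,\qquad C=(d^2+1)\,d^2D .
$$
Put $\widetilde A=A+xA+\dots+x^{d-1}A$. By the Cayley--Hamilton theorem, $x$ preserves $\widetilde A$, and it is an automorphism of $\widetilde A$ because its determinant is a unit. Moreover $p^{Cd}\widetilde A\subset A\subset\widetilde A$. Take $E=|\GL_d(\Z/p^{Cd}\Z)|$. Then $x^E$ acts trivially on $\widetilde A/p^{Cd}\widetilde A$, so $x^EA=A$.
\end{proof}

\begin{prop}\label{prop:generation}
Let $\mathcal X=\bigcup_{1\leq l\leq d^2}\fb^l$. For every $k\in\Z$,
$$
\La_k=\sum_{s\geq 0}\ \sum_{x\in\mathcal X}\fb^s\,e_x\La_{k-s}.
$$
\end{prop}
\begin{proof}
Call the right side $\La'_k$. We have $\La'_k\subset\La_k$, $\fb\La'_k\subset\La'_{k+1}$ and $\La'_{k+\omega}=\La'_k$. Consider the finite group
$$
Q=\bigoplus_{k\in\Z/\omega\Z}\La_k/(\La'_k+p\La_k).
$$
By Nakayama's lemma, it suffices to prove that $Q=0$.

Let $\tau$ be an indeterminate. The ring $B=\bigoplus_{s\geq 0}\fb^s\tau^s\subset\End(V)[\tau]$ acts on $Q$: the element $u\tau^s$ maps the summand $k$ to the summand $k+s$ by means of $u$. Let $B_+$ be the ideal of elements without constant term. Since $\fb\La_k=\La_{k+1}$, we have $B_+Q=Q$. On the other hand, if $1\leq l\leq d^2$ and $x\in\fb^l$, then $x\tau^l$ is nilpotent on $Q$. Indeed, for large $s$ the integer $\omega$ divides $s!$, and
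$$
x^{s!}\La_k\subset e_x\La_k+p\La_k\subset\La'_k+p\La_k .
$$

Suppose that $Q\neq 0$, and choose a simple quotient of the $B$-module $Q$. The ring $B$ acts on it through a surjection onto a matrix ring $\mathrm M_n(\mathbb F)$ over a finite field. The image of $B_+$ is a non-zero ideal, so it is all of $\mathrm M_n(\mathbb F)$. By the theorem of Amitsur and Levitzki (\cite{AL}), $d\times d$ matrices over a commutative ring satisfy the standard identity of degree $2d$, and larger matrices over a field do not. This identity holds in $B$ and passes to quotients, so $n\leq d$.

Let $A_l\subset\mathrm M_n(\mathbb F)$ be the $\mathbb F$-span of the images of the $\fb^s\tau^s$ with $1\leq s\leq l$. We have $A_{l+1}=A_1+A_1A_l$, so the chain $(A_l)$ increases strictly until it becomes stationary. Its union is $\mathrm M_n(\mathbb F)$, whence $A_{d^2}=\mathrm M_n(\mathbb F)$. But $A_{d^2}$ is spanned by nilpotent matrices, so the trace vanishes on it. This is a contradiction.
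\end{proof}

\begin{theo}\label{theo:period}
There is an integer $m=m(p,d)\geq1$ with the following properties.
\begin{enumerate}
\item Let $(G,L)$ be as in Section \ref{sec:lattices}, with $L$ of rank $d$. The numbers $m\xi_i$ are integers, and the automorphism $T$ of $V$ that acts on $W_i$ by $p^{m\xi_i}$ satisfies
$$
L_{n+m}=T\,L_n\quad\text{for all large }n .
$$
\item For every $p$-adic analytic pro-$p$ group $G$ of dimension $d$, the sequence $|P_n(G):P_{n+1}(G)|$ is eventually periodic with period $m$.
\end{enumerate}
\end{theo}
\begin{proof}
Put $\omega_0=(d^2)!\,E$. By Lemma \ref{lemm:unitroot}, each term on the right side of Proposition \ref{prop:generation} is unchanged when $k$ is replaced by $k+\omega_0$. So $\La_{k+\omega_0}=\La_k$. For large $k$ and $0\leq s\leq D$, Proposition \ref{prop:rescale} gives
$$
L_{D(k+\omega_0)+s}=t^{k+\omega_0}\,\fab^{\,s}\La_k=t^{\omega_0}L_{Dk+s}.
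$$
This is (1), with $m=D\omega_0$. Point (2) follows by Proposition \ref{prop:groups}.
\end{proof}

\begin{rema}
The factors of the lower $p$-series of a finitely generated abstract group $\Gamma$ are those of its pro-$p$ completion. So $\sum_n\dim_{\Fp}\big(P_n(\Gamma)/P_{n+1}(\Gamma)\big)z^n$ is a rational function whenever this completion is analytic. This applies to every virtually polycyclic group.
\end{rema}

\subsection{The period depends on $p$}

\begin{exem}
Let $p\geq 5$, let $O=\Zp[\pi]$ with $\pi^2=p$, and let $\alpha\in\Zp^\times$ be a primitive root modulo $p$. Put
$$
A_n=\pi^n\big(O\cdot(1,\alpha^n)+\pi O^2\big)\subset O^2,\qquad L=A_0\oplus O\subset O^3 .
$$
Consider the operators
$$
X(u,v,w)=(\pi u,\alpha\pi v,0),\qquad Y(u,v,w)=(0,0,u-v).
$$
They preserve $L$, the first is topologically nilpotent, and $XY=Y^2=0$. The closed subgroup $H$ of $\GL(L)$ generated by $1+X$ and $1+Y$ is the pro-$p$ group $(1+Y\Zp[X])\rtimes\Zp$, of dimension $5$. By Lemma \ref{lemm:semidirect}, the number $\log_p|P_{n+1}(H):P_{n+2}(H)|-1$ is the Hilbert function of a finite module over the one-dimensional commutative local ring $\Zp[X]\subset\End(L)$. It is therefore eventually constant.

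We have $L_{n+1}=pL_n+XL_n+YL_n$ and $pA_n\subset A_{n+1}=XA_n$. Let $\varepsilon_n=1$ if $p-1$ divides $n$, and $\varepsilon_n=0$ otherwise. Then $YA_n=\pi^{n+\varepsilon_n}O$, and by induction $L_{n+1}=A_{n+1}\oplus\pi^{n+\varepsilon_n}O$. Hence
$$
\log_p|L_n:L_{n+1}|=3+\varepsilon_n-\varepsilon_{n-1}\qquad(n\geq 1).
$$
By Lemma \ref{lemm:semidirect}, the indices in the lower $p$-series of the $11$-dimensional group $L\rtimes H$ have least eventual period $p-1$.
\end{exem}

\section{Landau's function up to a bounded factor}\label{sec:landau}

In this section and the next, $d$ is large, $q$ denotes a prime, and {\it all implied constants are absolute}. The integer $N$ and the benefit defined below are those of Nicolas (\cite{Ni}). We prove the statements in the form that we need.

\subsection{The benefit of an integer}

For an integer $M\geq 1$, put
$$
\ell(M)=\sum_{q^k\| M,\ k\geq 1}q^k,\qquad \ell_2(M)=\sum_{q^k\| M,\ k\geq 2}q^k .
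$$
Then $g(d)=\max\{M:\ell(M)\leq d\}$. Give the pair $(q,k)$ the weight $w(q,1)=q$ if $k=1$, and $w(q,k)=q^k-q^{k-1}$ if $k\geq 2$. The weight is non-decreasing in $k$, and
$$
\ell(M)=\sum_{q^k\mid M}w(q,k),\qquad\log M=\sum_{q^k\mid M}\log q,
$$
where the sums run over pairs with $k\geq1$.

List the pairs by increasing ratio $w(q,k)/\log q$, breaking ties by increasing $k$. Take the longest initial segment of total weight at most $d$. It consists of the pairs with $q^k\mid N$, for some integer $N$. Let $\rho$ be the ratio of the next pair. Thus $q^k$ divides $N$ if $w(q,k)<\rho\log q$, and does not if $w(q,k)>\rho\log q$.

\begin{defi}
The {\it benefit} of $M$ is
$$
\ben(M)=\ell(M)-\ell(N)-\rho\log(M/N)=\sum|w(q,k)-\rho\log q|,
$$
where the sum runs over the pairs such that $q^k$ divides exactly one of $M$ and $N$.
\end{defi}

Put $\widetilde g=N\exp\big((d-\ell(N))/\rho\big)$. For every $M$ we have the identity
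\begin{equation}\label{eq:benefit}
M=\widetilde g\,\exp\Big(-\frac{d-\ell(M)+\ben(M)}{\rho}\Big).
\end{equation}
In particular $g(d)\leq\widetilde g$. Since $\rho\to\infty$ with $d$, we may define $x>e$ and $R$ by
$$
\rho=\frac{x}{\log x},\qquad R=\frac{x^{3/2}}{\log x}.
$$
A pair of ratio at most $\rho$ satisfies $q\leq x$, so its weight is at most $x$. Applying this to the first pair outside the initial segment gives
\begin{equation}\label{eq:gap}
0\leq d-\ell(N)\leq x .
\end{equation}

\begin{lemm}\label{lemm:squares}
For every $M$ we have $\ell_2(M)\leq 4\ben(M)+O(R)$. Moreover $x\sim\sqrt{d\log d}$, so that $R\asymp d^{3/4}(\log d)^{-1/4}$.
\end{lemm}
\begin{proof}
Let $q^k\|M$ with $k\geq 2$, so that $q^k\leq 2w(q,k)$. If $w(q,k)>2\rho\log q$, then the pair $(q,k)$ contributes at least $w(q,k)/2\geq q^k/4$ to $\ben(M)$. Otherwise $q^2\leq q^k\leq4\rho\log q$. This forces $q\leq x$, hence $q^k\leq 4x$ and $q\leq2\sqrt x$. There are $O(\sqrt x/\log x)$ such primes, and they contribute $O(R)$ in total.

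In particular $\ell_2(N)=O(R)$. Every prime below $x$ divides $N$, and no prime above $x$ does. By \eqref{eq:gap} and the prime number theorem,
$$
d=\sum_{q\leq x}q+O(R)\sim\frac{x^2}{2\log x},
$$
which gives $x\sim\sqrt{d\log d}$.
\end{proof}

\subsection{An almost extremal integer with room to spare}

\begin{prop}\label{prop:room}
For large $d$ there is an integer $M$ such that
\begin{enumerate}
\item $\ell(M)\leq d-\rho$,
\item $M\geq e^{-4}\,\widetilde g$,
\item every prime in $[\sqrt x/4,\sqrt x/2]$ has exponent exactly $2$ in $M$.
\end{enumerate}
In particular $e^{-4}\,\widetilde g\leq g(d)\leq\widetilde g$.
\end{prop}
\begin{proof}
We modify $N$ by steps that change its logarithm by about $1$ and cost very little benefit.

Put $\lambda=\log x$ and $k=\lfloor\sqrt\lambda\rfloor$. For $k-1\leq j\leq k+2$, the function $\phi_j(z)=z^{j-1}(z-1)/\log z$ is increasing for $z>1$. Let $x_j\in(2,x)$ be the solution of $\phi_j(x_j)=\rho$. Taking logarithms gives $j\log x_j=\lambda+O(\log\lambda)$. Therefore
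$$
\log x_j\sim\sqrt\lambda,\qquad \log\frac{x_j}{x_{j+1}}=\frac{\lambda}{j(j+1)}+o(1)=1+o(1).
$$

For $j\in\{k,k+1\}$, say that a prime $q$ is {\it close} to $x_j$ if $0<|\log(q/x_j)|<\lambda^{-3}$. We have $\lambda^{-3}\asymp(\log x_j)^{-6}$. The prime number theorem, in the form $\pi(z)=\mathrm{li}(z)+O(z/\log^8z)$, shows that there are more than $2\lambda$ close primes on each side of $x_j$. Such a prime lies between $x_{j+1}$ and $x_{j-1}$. Its exponent in $N$ is thus $j$ if $q<x_j$, and $j-1$ if $q>x_j$. Moreover $\phi_j(q)/\phi_j(x_j)=1+O(k\lambda^{-3})$, so
$$
|w(q,j)-\rho\log q|=|\phi_j(q)-\rho|\log q\ll\rho\,\lambda^{-2}.
$$

An {\it upward step} multiplies by a close prime above $x_k$ and divides by a close prime below $x_{k+1}$. A {\it downward step} divides by a close prime below $x_k$ and multiplies by a close prime above $x_{k+1}$. We start from $N$ and never use a prime twice. Each step then changes the logarithm by $\pm(1+o(1))$ and adds $O(\rho\lambda^{-2})$ to the benefit.

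Let $y=(d-\ell(N))/\rho$. By \eqref{eq:gap}, $0\leq y\leq\lambda$. In at most $2\lambda$ steps of one kind, we reach an integer $M$ with
$$
y-4\leq\log(M/N)\leq y-2,\qquad\ben(M)\ll\rho/\lambda .
$$
The first inequality is (2). The other two give (1), because
$$
d-\ell(M)=\rho\big(y-\log(M/N)\big)-\ben(M)\geq 2\rho-o(\rho).
$$
Finally, let $q\in[\sqrt x/4,\sqrt x/2]$. Then $\rho\log q\sim x/2$, while $w(q,2)\leq x/4$ and $w(q,3)\gg x^{3/2}$. So $q$ has exponent $2$ in $N$. The steps only involve primes of size $x^{o(1)}$, which proves (3).
\end{proof}

\section{Application to Hausdorff spectra}\label{sec:spectra}

\subsection{Subsums of an admissible multiset}

Let $M$ be the common denominator of the slopes. Corollary \ref{coro:first} allowed each class of $\frac1M\Z/\Z$ to contain about $d$ subsums. We now bound the average number of subsums in a class.

\begin{prop}\label{prop:upper}
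Let $\Xi$ be an admissible multiset of cardinality $d$, and let $M$ be the least common multiple of its denominators. Then $\ell(M)\leq d$ and
$$
|\Sigma(\Xi)|\leq M\Big(1+\sqrt d+6\big(d-\ell(M)\big)+6\,\ell_2(M)\Big).
$$
\end{prop}
\begin{proof}
Let $\xi_j$ be the distinct elements of $\Xi$, with denominators $b_j$ and multiplicities $n_j\geq b_j$. We have $\ell(M)\leq\sum_j\ell(b_j)\leq\sum_jb_j\leq d$.

Let $I$ be the set of indices $j$ such that $b_j$ is a prime that divides no $b_i$ with $i\neq j$. These primes are distinct and have sum at most $d$. The $i$-th prime is at least $2i-1$, so $|I|\leq\sqrt d$. Put
$$
\Delta=d-\sum_{j\in I}b_j .
$$

Fix a class $\theta\in\frac1M\Z/\Z$. For $j\in I$, its $b_j$-primary component is the class of $\kappa_j\xi_j$ for a unique $\kappa_j\in\{0,\dots,b_j-1\}$. If a subsum $\sum k_j\xi_j$, with $0\leq k_j\leq n_j$, lies in $\theta$, then $k_j\equiv\kappa_j\pmod{b_j}$ for all $j\in I$. Since $\xi_j\leq 1$, the subsums in $\theta$ lie in an interval of length at most
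$$
\sum_{j\notin I}n_j+\sum_{j\in I}b_j\Big\lfloor\frac{n_j-\kappa_j}{b_j}\Big\rfloor .
$$
As $\theta$ varies, each $\kappa_j$ is uniformly distributed. For $n\geq b$ we have $\sum_{\kappa=0}^{b-1}\lfloor(n-\kappa)/b\rfloor=n-b+1$. So the average of the displayed length is $\Delta+|I|$, and
\begin{equation}\label{eq:average}
|\Sigma(\Xi)|\leq M\,(1+\sqrt d+\Delta).
\end{equation}

It remains to bound $\Delta$. Let $\sigma$ be the sum of the primes that have exponent $1$ in $M$ and are not among the $b_j$, $j\in I$. Then
$$
\Delta=\big(d-\ell(M)\big)+\ell_2(M)+\sigma .
$$
Each prime counted in $\sigma$ either divides a composite $b_j$, or equals $b_j$ for at least two indices $j$. The distinct prime divisors of a composite number $b$ have sum at most $5b/6$. This is clear for a prime power. Otherwise $b=uv$ with coprime $u\geq2$ and $v\geq3$, and the sum is at most $u+v\leq 5b/6$. It follows that
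$$
\sigma\leq\frac56\sum_{j\notin I}b_j\leq\frac56\,\Delta .
$$
Hence $\Delta\leq6(d-\ell(M))+6\ell_2(M)$, and \eqref{eq:average} gives the result.
\end{proof}

\begin{coro}\label{coro:upper}
Every admissible multiset $\Xi$ of cardinality $d$ satisfies $|\Sigma(\Xi)|\ll R\,g(d)$.
\end{coro}
\begin{proof}
Put $u=(d-\ell(M)+\ben(M))/\rho\geq 0$. We have $\sqrt d\ll R$ and $\rho\ll R$. By Proposition \ref{prop:upper}, Lemma \ref{lemm:squares} and \eqref{eq:benefit},
$$
|\Sigma(\Xi)|\ll\widetilde g\,e^{-u}(R+\rho u)\ll\widetilde g\,R .
$$
Proposition \ref{prop:room} gives $\widetilde g\ll g(d)$.
\end{proof}

\subsection{Groups with a large spectrum}

A {\it block} is a multiset that consists of $b$ copies of $a/b$, for integers $1\leq a\leq b$.

\begin{lemm}\label{lemm:realize}
Let $\Xi$ be a union of blocks, of total cardinality $d-1$. For every $p$ there is a torsion-free metabelian $p$-adic analytic pro-$p$ group $G$ of dimension $d$ with $|\hspec(G)|\geq|\Sigma(\Xi)|$.
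\end{lemm}
\begin{proof}
To a block attach the lattice $B=\Zp[X]/(X^b-p^a)$, and let $L$ be the direct sum of these lattices. Let a generator of $\Zp$ act on $L$ by $1+X$, and put $G=L\rtimes\Zp$. We have $L_n=\bigoplus_B(p,X)^nB$. Since $X^b=p^a$ on $B$ and $a\leq b$, the lattice $(p,X)^nB=\sum_ip^{n-i}X^iB$ differs from $p^{\lfloor na/b\rfloor}B$ by a bounded index.

Let $s_0$ be the sum of all the elements of $\Xi$. By Lemma \ref{lemm:semidirect},
$$
\log_p|G:P_{n+1}(G)|=n(1+s_0)+O(1).
$$
Consider a subsum $s$ that uses $k_B$ elements of the block attached to $B$. Choose a submodule of rank $k_B$ in each $B$, and let $H\subset L$ be their direct sum. Then $\log_p|H:H\cap L_n|=ns+O(1)$, so $\hdim(H)=s/(1+s_0)$.
\end{proof}

In the next construction, a prime $q$ with $q^2\|M$ costs only $q$ extra dimensions, but it spreads the subsums of each class over an interval of length about $q^2$.

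\begin{prop}\label{prop:lower}
For large $d$ there is a union of blocks $\Xi$, of total cardinality $d-1$, with $|\Sigma(\Xi)|\gg R\,g(d)$.
\end{prop}
\begin{proof}
Let $M$ be given by Proposition \ref{prop:room}, and let $S$ be the set of primes in $[\sqrt x/4,\sqrt x/2]$. By the prime number theorem,
$$
\sum_{q\in S}q\leq\Big(\frac14+o(1)\Big)\rho,\qquad\sum_{q\in S}(q-1)^2\gg R .
$$
Let $\Xi$ consist of
\begin{itemize}
\item $q^k$ copies of $1-q^{-k}$, for each $q^k\|M$ with $k\geq1$,
\item $q$ copies of $1/q$, for each $q\in S$,
\item $u$ copies of $1$, where $u=d-1-\ell(M)-\sum_{q\in S}q$.
\end{itemize}
For large $d$ we have $u\geq\rho/2\geq\sqrt x$.

Fix a class $\theta\in\frac1M\Z/\Z$, with primary components $\theta_q$. For each $q^k\|M$ with $q\notin S$, choose once and for all a subsum of the $q^k$ copies of $1-q^{-k}$ that lies in $\theta_q$. This is possible because $1-q^{-k}$ generates $q^{-k}\Z/\Z$.

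Let $q\in S$, so that $\theta_q\in q^{-2}\Z/\Z$. Choose $\kappa\in\{0,\dots,q-1\}$ with $\kappa(1-q^{-2})\equiv\theta_q$ modulo $q^{-1}\Z$. For each $i\in\{0,\dots,q-1\}$ there is then $k_i\in\{0,\dots,q-1\}$ such that
$$
s_{q,i}=(\kappa+iq)\Big(1-\frac1{q^2}\Big)+\frac{k_i}{q}
$$
lies in $\theta_q$. This is a subsum of the two blocks attached to $q$. The difference $s_{q,i+1}-s_{q,i}$ is an integer at distance less than $1$ from $q-1/q$, so it equals $q-1$ or $q$.

Every choice of indices $(i_q)_{q\in S}$ now gives a subsum in $\theta$. Start with all $i_q=0$, and raise the indices one unit at a time until $i_q=q-1$ for all $q$. The subsum increases by steps of size at most $\sqrt x$, and by at least $\sum_{q\in S}(q-1)^2$ in total. The $u\geq\sqrt x$ copies of $1$ fill all the gaps. So $\theta$ contains at least $\sum_{q\in S}(q-1)^2$ subsums. Summing over $\theta$, we get $|\Sigma(\Xi)|\gg MR\gg g(d)R$.
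\end{proof}

\subsection{The size of the largest spectrum}

\begin{theo}\label{theo:main}
There are absolute constants $c_1,c_2>0$ such that, for every prime $p$ and every $d\geq 2$,
$$
c_1\,\frac{d^{3/4}}{(\log d)^{1/4}}\;g(d)\ \leq\ h_p(d)\ \leq\ c_2\,\frac{d^{3/4}}{(\log d)^{1/4}}\;g(d).
$$
The lower bound already holds among torsion-free metabelian groups. In particular $\log h_p(d)\sim\sqrt{d\log d}$, uniformly in $p$.
\end{theo}
\begin{proof}
Suppose first that $d$ exceeds a suitable absolute constant. By \eqref{eq:subsums}, Theorem \ref{theo:denominators} and Corollary \ref{coro:upper}, we have $h_p(d)\ll R\,g(d)$. By Lemma \ref{lemm:realize} and Proposition \ref{prop:lower}, we have $h_p(d)\gg R\,g(d)$. The order of magnitude of $R$ is given by Lemma \ref{lemm:squares}.

For the finitely many remaining $d$, the group $\Zp^d$ and \eqref{eq:subsums} give $2\leq h_p(d)\leq 2^d$, and we adjust the constants. The last assertion follows from Landau's theorem $\log g(d)\sim\sqrt{d\log d}$ (\cite{La}).
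\end{proof}

\subsection{Perspectives}

Theorem \ref{theo:denominators} classifies the slopes of lattices. For a group, the action is the adjoint one, and we do not know exactly which admissible multisets occur. The construction of Lemma \ref{lemm:realize} gives all unions of blocks that contain the slope $1$. A complete answer would be a step towards the exact value of $h_p(d)$, and towards deciding whether it is independent of $p$ for large $d$.

The period $m(p,d)$ produced in Section \ref{sec:period} is very large, whereas our only lower bound is $p-1$, in dimension $11$. The true size of the largest period remains to be found.

\end{document}
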